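\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}
\newcommand{\ms}[1]{\mathscr #1}
\newcommand{\mc}[1]{\mathcal #1}
\newcommand{\A}{\mathbf A}
\newcommand{\G}{\mathbf G}
\newcommand{\eps}{\epsilon}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sing}{Sing}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\newtheorem*{question}{Question}

\begin{document}

\title[Functorial existence theorems for stacks]{Functorial existence theorems for stacks,\\ and moduli of isolated singularities}
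\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which set-valued moduli problems come from stacks. Over an algebraically closed field of characteristic zero, an \'etale sheaf is the sheaf of isomorphism classes of a possibly higher Artin stack if and only if it has versal families with coherent Kodaira--Spencer kernel. Nothing is assumed about automorphisms. We use this to construct a moduli stack of all reduced isolated singularities of a given dimension, whose smooth charts are the versal deformations. For complete intersections it is an ordinary smooth quasi-separated algebraic stack with affine stabilizers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $0$. A stack $\ms X$ over $k$ has a functor $F_{\ms X}$ of isomorphism classes. Lieblich and Osserman \cite{LO} showed that this functor often determines $\ms X$. They also showed that, within a class of stacks with representable diagonal, it detects whether $\ms X$ is an Artin stack.

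Some classical moduli problems come with no such stack. The basic example is that of isolated singularities. These have algebraic versal deformations, and versality is an open condition \cite{El,Ar74}, so all the charts of a moduli stack are available. But the automorphism group of a singularity of positive dimension is infinite-dimensional, and so the stack of singularities and their isomorphisms is not algebraic. If automorphism data really is secondary to isomorphism data, one can hope to discard these groups and let the functor supply better ones. This leads from reconstruction to the corresponding existence problem.

\begin{question}
Which set-valued functors are the functors of isomorphism classes of Artin stacks?
\end{question}

We answer this for the \'etale sheafification $\pi_0\ms X$ of $F_{\ms X}$, allowing higher stacks. Sheafifying is what leaves us free to change the automorphism groups, since the unsheafified functor remembers even their conjugacy classes \cite{LO}. The answer is that versal families, with one coherence condition, are enough. Moreover there is a canonical solution, and a simple test for it to be an ordinary algebraic stack. For singularities this produces a moduli stack.

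Earlier moduli spaces of singularities are constructed after fixing discrete invariants or other data; see \cite{LP,GHP,He}. The kernel of the Kodaira--Spencer map is already the main tool in \cite{LP,GHP}. Our stack contains all the strata at once, together with all deformations between them. For curves with only nodes it is of the same nature as Olsson's stack of logarithmic structures \cite{Ol}.

The closest precedent for our method lies in differential geometry. Androulidakis and Skandalis \cite{AS} build the holonomy groupoid of a singular foliation from bi-submersions. Laurent-Gengoux and Louis \cite{LL} iterate this to obtain a Kan semi-simplicial manifold, and Debord \cite{De} obtains a Lie groupoid when the foliation is locally free. Sections \ref{sec:construction} and \ref{sec:ordinary} follow the pattern of these works. Their constructions rest on flows of vector fields on manifolds. Our parameter spaces may be singular and non-reduced, and flows are not algebraic. We replace them by versality and Artin approximation.

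\subsection{Notation and basic definitions}

Schemes are locally of finite type over $k$, apart from the germs defined below. A \emph{stack} is a hypercomplete \'etale sheaf of spaces on the category of affine schemes of finite type. It is a \emph{$1$-stack} if its values are groupoids, and a \emph{sheaf} if they are sets. A \emph{cover} is a morphism which is surjective on the sheaves $\pi_0$. The term \emph{algebraic stack} is reserved for algebraic $1$-stacks, with no separation hypotheses. We write $\Theta$ for sheaves of vector fields.

A \emph{germ} is the spectrum of the henselization of a scheme at a closed point. A stack is evaluated on a germ by taking the colimit over \'etale neighborhoods. These stalks preserve colimits and finite limits, and they detect covers and equivalences. For a germ $T$ and an Artin local $k$-algebra $A$ we put $T_A=T\times\Spec A$ and $T[\eps]=T_{k[\eps]}$. For $t=(t_1,\dots,t_r)$ we write $T\langle t\rangle$ for the germ of $T\times\A^r$ at the origin. A morphism out of a germ is called smooth if it is the germ of a smooth morphism, and similarly for other properties. We use the following standard facts freely.
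\begin{enumerate}
\item A smooth morphism of germs is isomorphic to a projection $T\langle t\rangle\to T$, and a given section can be taken to be $t=0$. A morphism of germs which is injective on tangent spaces is a closed immersion. Every morphism of germs is a closed immersion followed by a smooth morphism.
\item If $b:T\langle t\rangle\to U$ has smooth restriction to $T$, then $(b,t):T\langle t\rangle\to U\times\A^r$ is smooth, by the fiberwise criterion.
\item Two closed immersions of germs $T_0\to T_1$ and $T_0\to T_2$ have a pushout, given by the fiber product of rings. It is a germ, in which $T_1$ and $T_2$ are closed.
\item Polynomial equations over the ring of a germ which are solvable in its completion are solvable in the ring itself (Artin approximation, \cite{Ar69}).
\end{enumerate}

\begin{defn}\label{def:versal}
A morphism of stacks $\ms X\to\ms Y$ is \emph{versal} if for every closed immersion of germs $T_0\subset T$ the map
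$$\ms X(T)\to\ms X(T_0)\times_{\ms Y(T_0)}\ms Y(T)$$
is surjective on connected components. It is \emph{formally versal} if this holds whenever $T$ is Artinian.
\end{defn}

For morphisms of schemes, both conditions mean smooth. A versal morphism from a scheme to a sheaf is a versal family in the classical sense.

\begin{defn}
Let $\xi:U\to F$ be a morphism from a scheme to a sheaf. View a vector field on an \'etale $U$-scheme $U'$ as a morphism $v:U'[\eps]\to U$. The \emph{Kodaira--Spencer kernel} $K\subset\Theta_U$ is the \'etale subsheaf of those $v$ for which $\xi v\in F(U'[\eps])$ is the constant extension of $\xi|_{U'}$. We call $\xi$ a \emph{chart} if it is versal and $K$ is a coherent submodule of $\Theta_U$.
\end{defn}

\begin{defn}\label{def:smooth}
The \emph{smooth} morphisms of stacks form the largest class with the following property. For $\ms X\to\ms Y$ in the class and any scheme $V\to\ms Y$, there are a smooth $V$-scheme $P$ and a cover $P\to\ms X\times_{\ms Y}V$ over $V$ which is again in the class. An \emph{atlas} is a smooth cover by a scheme, and an \emph{Artin $\infty$-stack} is a stack with an atlas.
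\end{defn}

This is Simpson's recursive definition \cite{Si}, without the requirement that the recursion stop; compare \cite{Pr}. Every algebraic stack locally of finite type is an example.

\subsection{Summary of results}

Section \ref{sec:functors} is devoted to the following criterion, and to the canonical stack which comes with it.

\begin{thm}\label{thm:criterion}
A sheaf $F$ is isomorphic to $\pi_0\ms X$ for some Artin $\infty$-stack $\ms X$ if and only if every element of $F(k)$ lies in the image of a chart.
\end{thm}

In Section \ref{sec:sing} we apply it to singularities. Fix $d\geq1$. By a \emph{singularity} we mean a reduced germ of pure dimension $d$ which is singular exactly at its closed point. A \emph{multigerm} is a finite, possibly empty, collection of singularities. These are needed because singular points split under deformation.

\begin{thm}\label{thm:sing}
There is a canonical Artin $\infty$-stack $\ms S_d$ with the following properties.
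\begin{enumerate}
\item For every germ $T$, the set $\pi_0\ms S_d(T)$ is the set of isomorphism classes of flat families of multigerms over $T$.
\item Let $X\to V$ be flat and of finite type, with reduced fibers of pure dimension $d$ and with non-smooth locus finite over $V$. There is a functorial classifying morphism $V\to\ms S_d$. It is smooth if and only if the family is a formally versal deformation of the singularities of each closed fiber.
\item The complete intersections form an open substack $\ms S_d^{\rm ci}$, which is a smooth irreducible quasi-separated algebraic stack of dimension $0$.
\item The stabilizer of a point of $\ms S_d^{\rm ci}$ is a linear algebraic group, whose dimension is the total Tjurina number $\dim T^1$ of the multigerm.
\end{enumerate}
\end{thm}

\section{Stacks from functors}\label{sec:functors}

\subsection{Summary of results}

The canonical stack is singled out by having as few automorphisms as possible.

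\begin{defn}
An Artin $\infty$-stack $\ms X$ is \emph{effective} if every smooth morphism from a scheme $V$ to $\ms X$ has contractible automorphism space in $\ms X(V)$. A $1$-stack \emph{has gluing} if it takes the pushout of any two closed immersions of germs to a fiber product of groupoids.
\end{defn}

\begin{thm}\label{thm:effective}
Let $\xi:U\to F$ be a chart which is surjective on $k$-points, with Kodaira--Spencer kernel $K$. There is an effective Artin $\infty$-stack $\ms E(F)$ with $\pi_0\ms E(F)=F$, unique up to a contractible space of choices. It has the following properties.
\begin{enumerate}
\item A morphism from a scheme $V$ to $\ms E(F)$ is smooth if and only if $V\to F$ is versal.
\item Let $\ms Y$ be an Artin $\infty$-stack, or a $1$-stack with gluing, such that $\pi_0\ms Y=F$. Then the space of morphisms $\ms Y\to\ms E(F)$ over $F$ is contractible.
\item The stack $\ms E(F)$ is an algebraic stack if and only if $K$ is locally free. In that case $K$ is the relative tangent bundle of $U\to\ms E(F)$.
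\end{enumerate}
\end{thm}

\begin{remark}
The bald stacks of \cite{LO} have separated inertia which is trivial over a schematically dense open substack, so they are effective. Over $k$, a bald Artin stack locally of finite type is therefore the stack $\ms E(F)$ attached to its own sheaf of isomorphism classes.
\end{remark}

\subsection{Background on higher stacks}

\begin{lem}\label{lem:coinduction}
Let $\mc C$ be a class of morphisms of stacks. Let $\overline{\mc C}$ be the class generated by $\mc C$ and the smooth morphisms of schemes under base change, composition, and coproducts of sources. Suppose that for each $\ms X\to\ms Y$ in $\mc C$ and each scheme $V\to\ms Y$ there are, \'etale locally on $V$, a smooth $V$-scheme $P$ and a cover $P\to\ms X_V$ in $\overline{\mc C}$. Then every member of $\overline{\mc C}$ is smooth.
\end{lem}

\begin{proof}
Taking coproducts removes the words ``\'etale locally.'' The resulting condition holds for smooth morphisms of schemes, and it is preserved by base change and coproducts. Given $\ms X\to\ms Y\to\ms Z$ and $V\to\ms Z$, choose first $P\to\ms Y_V$ and then $P'\to\ms X\times_{\ms Y}P$. The cover $P'\to\ms X_V$ shows that the condition is preserved by composition. So $\overline{\mc C}$ has the property of Definition \ref{def:smooth}.
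\end{proof}

\begin{cor}\label{cor:smooth}
Smooth morphisms are stable under these three operations. If $g$ is a smooth cover and $fg$ is smooth, then $f$ is smooth. Smooth morphisms are versal; in particular the notion has its usual meaning for schemes.
\end{cor}

\begin{proof}
For the first two assertions, apply the lemma to the class of smooth morphisms, and then to this class with $f$ adjoined. For the last, a point of $\ms X_V$ over $T_0$ lifts to $P$, and the lift extends over $T$ by Hensel's lemma.
\end{proof}

\begin{lem}\label{lem:colimit}
An Artin $\infty$-stack $\ms X$ is a colimit of schemes smooth over $\ms X$.
\end{lem}

\begin{proof}
We build a semi-simplicial scheme $V_\bullet$ over $\ms X$ by taking for $V_n$ an atlas of the $n$th matching object over $\ms X$. This is possible because the matching object is obtained from $\ms X$ by successive base changes of the atlases already chosen. It is thus smooth over $\ms X$, and hence Artin. The result is a hypercovering, so its colimit is $\ms X$ \cite[\S A.5]{Lu}.
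\end{proof}

For a semi-simplicial scheme $U_\bullet$ and a finite semi-simplicial set $L$, write $U^L$ for the scheme of maps $L\to U_\bullet$. We use the theorem of Rourke and Sanderson \cite[Theorem 5.7]{RS} that a semi-simplicial set in which all horns can be filled underlies a Kan complex.

\begin{prop}\label{prop:kan}
Suppose $U_n\to U^{\Lambda^n_i}$ is smooth and surjective for all $n\geq1$ and all $i$. Let $\ms X$ be the colimit of $U_\bullet$. Then $U_0\to\ms X$ and $U_1\to U_0\times_{\ms X}U_0$ are atlases.
\end{prop}

\begin{proof}
Put $M^L=U^L\times_{\ms X^{|L|}}\ms X$. Then $M^\emptyset=\ms X$, and $M^L=U^L$ when $L$ is contractible. The assignment $L\mapsto M^L$ takes pushouts along inclusions to fiber products. For a germ $T$, the Kan complex $U_\bullet(T)$ represents $\ms X(T)$, so every null-homotopy of a map $\partial\Delta^n\to U_\bullet(T)$ is represented by an $n$-simplex. Thus $M^{\Delta^n}\to M^{\partial\Delta^n}$ is a cover, and so is $M^{L'}\to M^L$ for every inclusion $L\subset L'$.

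It suffices to show that the class of these morphisms satisfies Lemma \ref{lem:coinduction}. Write $CL$ for the cone on $L$. A morphism $V\to M^L$ lifts \'etale locally to $M^{CL}=U^{CL}$. Then
$$V\times_{M^L}M^{L'}=V\times_{M^{CL}}M^{L'\cup CL}$$
is covered by $P=V\times_{U^{CL}}U^{CL'}$, through a base change of $M^{CL'}\to M^{L'\cup CL}$. Finally $P\to V$ is smooth, because $CL'$ is obtained from $CL$ by filling one horn for each simplex of $L'$ not in $L$.
\end{proof}

\subsection{Formal criteria}

We first show that the condition of Theorem \ref{thm:criterion} is necessary.

\begin{prop}\label{prop:necessary}
If $U\to\ms X$ is a smooth morphism from a scheme to a stack, then $U\to\pi_0\ms X$ is a chart.
\end{prop}

\begin{proof}
Versality follows from Corollary \ref{cor:smooth}. Choose an atlas $P\to U\times_{\ms X}U$, regarded as a smooth $U$-scheme by the first projection. Over an \'etale cover $U'$ of $U$, the unit section lifts to $s:U'\to P$. The second projection gives a map of coherent sheaves $s^*\Theta_{P/U}\to\Theta_{U'}$ with image in $K$. We claim that the image is all of $K$.

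Let $v$ be a section of $K$ on a germ $T$ of $U'$. Choose an equivalence $\phi$ in $\ms X(T[\eps])$ from the constant family to the one given by $v$. After composing with the constant extension of $(\phi|_T)^{-1}$, we may assume that $\phi|_T$ is homotopic to the identity. As $P\to U\times_{\ms X}U$ is versal, $\phi$ lifts to a morphism $T[\eps]\to P$ extending $s$. This is a preimage of $v$.
\end{proof}

For the rest of Section \ref{sec:functors}, let $\xi:U\to F$ be a chart which is surjective on $k$-points. By versality, it is surjective on all germs. When $b:T\to U$ is flat we identify $b^*\Theta_U$ with $\Der(\mc O_U,\mc O_T)$.

\begin{lem}\label{lem:first}
Let $T$ be a germ, $b:T\to U$ a smooth morphism, and $w\in b^*\Theta_U$. Then $\xi(b+\eps w)=\xi b$ in $F(T[\eps])$ if and only if $w\in b^*K$.
\end{lem}

\begin{proof}
The equality holds for $w=f\,b^*v$ with $v\in K$, by pullback. Any $w'\in b^*\Theta_U$ lifts to a vector field $\tilde w'$ on $T$, and pulling back by the automorphism $1+\eps\tilde w'$ of $T[\eps]$ shows that the solutions are closed under addition. This proves one direction.

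Conversely, spread out the equality, so that $T$ is an affine scheme \'etale over $U\times\A^r$. The sheaf $N=b^*(\Theta_U/K)$ is flat over $\A^r$. Each closed fiber of $T\to\A^r$ is \'etale over $U$, so the image $\bar w$ of $w$ in $N$ vanishes on it. Over a dense open subset of $\A^r$ the quotient $N/\mc O_T\bar w$ is flat, so there the fibers of $\mc O_T\bar w$ inject into those of $N$ and are zero. Hence $\bar w$ vanishes over this open subset, and by flatness of $N$ it vanishes everywhere.
\end{proof}

A \emph{test algebra} is an Artin local ring $k[t_1,\dots,t_r]/I$ with $I$ a monomial ideal. An \emph{elementary extension} is a quotient $A'\to A$ of test algebras whose kernel is spanned over $k$ by a single monomial $\mu$. Every inclusion of such ideals gives a composite of elementary extensions. The next lemma is the essential use of characteristic $0$.

\begin{lem}\label{lem:euler}
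Let $A'\to A$ be an elementary extension. Let $b:T_{A'}\to U$ have smooth restriction $b_0$ to $T$, and let $b'=b+\mu w$ with $w\in b_0^*\Theta_U$. If $\xi b'=\xi b$, then $w\in b_0^*K$.
\end{lem}

\begin{proof}
Since $b_0$ is smooth, $b$ differs from the constant extension of $b_0$ by an $A'$-automorphism of $T_{A'}$ which is the identity on $T$. Such an automorphism does not change $w$, so we may assume that $b$ is constant.

Write $A'=k[t]/I$. By versality, $b'$ extends to $\beta:T\langle t\rangle\to U$ with $\xi\beta$ equal to the constant extension of $\xi b_0$. The morphism $(\beta,t)$ is smooth. Let $E=\sum t_i\partial/\partial t_i$. As $E$ is vertical over $T$, we have $\xi(\beta+\eps E\beta)=\xi\beta$. By Lemma \ref{lem:first}, $E\beta$ maps to zero in $N=\beta^*(\Theta_U/K)$.

The derivation $E$ preserves $I$, so $E\beta\equiv(\deg\mu)\,\mu w$ modulo $I$. Since $N$ is flat over $k[t]$, multiplication by $\mu$ is an injection $N/(t)N\to N/IN$. As $\deg\mu\neq0$ in $k$, the image of $w$ in $N/(t)N=b_0^*(\Theta_U/K)$ is zero.
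\end{proof}

\begin{lem}\label{lem:retract}
Let $T$ be a germ and $b:T\to U$ a morphism such that $\xi b$ is versal. There are a germ $W$, a smooth morphism $\rho:W\to T$ with a section $i$, and a smooth morphism $b':W\to U$, such that $b'i=b$ and $\xi b'=\xi b\rho$.
\end{lem}

\begin{proof}
Factor $b$ as a closed immersion $i$ followed by a smooth morphism $b'$. Versality of $\xi b$ gives a retraction $\rho$ with $\xi b\rho=\xi b'$, and we must see that $\rho$ is smooth. It is surjective on tangent spaces, so it factors through a closed immersion $j:W\to T\langle t\rangle$ which is bijective on tangent spaces. The morphism $W\to F$ is versal and extends to $T\langle t\rangle$, so $j$ has a retraction $r$. Then $jr$ is a closed immersion of a Noetherian scheme into itself, and hence an automorphism. So $j$ is an isomorphism.
\end{proof}

\subsection{Functorial construction of isomorphisms}\label{sec:construction}

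We now build a semi-simplicial scheme $U_\bullet$ over $F$ with $U_0=U$. Put $M_1=U\times_FU$, which is a subsheaf of $U\times U$ and is not usually representable. For $n\geq2$ let $M_n$ be the scheme $U^{\partial\Delta^n}$, which depends only on $U_0,\dots,U_{n-1}$.

The sheaves $U_n$, $M_n$, $U^L$ and their subsheaves come with vertex maps to $U$. A point of one of them over a germ $T$ is \emph{regular} if all of its vertices $T\to U$ are smooth. A morphism $P\to M$ of such sheaves is \emph{regularly smooth} if the following holds for every elementary extension $A'\to A$: given $g\in P(T_A)$ with $g|_T$ regular, every extension to $T_{A'}$ of the image of $g$ lifts to an extension of $g$.

\begin{prop}\label{prop:construction}
One can choose $U_\bullet$ so that for all $n\geq1$:
\begin{enumerate}
\item[(a)] the vertex maps $U_n\to U$ are smooth;
\item[(b)] every regular point of $M_n$ lifts to $U_n$;
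\item[(c)] the morphism $U_n\to M_n$ is regularly smooth.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose $U_0,\dots,U_{n-1}$ have been chosen. Put $M=M_n$, and regard it as lying over $U$ by the $0$th vertex. For a regular point $m\in M(T)$, let $D(m)$ be the set of extensions of $m$ to $T[\eps]$ with constant $0$th vertex. This is a finite $\mc O_T$-module. Indeed, if $n=1$ and $m=(a,b)$ it is $b^*K$ by Lemma \ref{lem:first}, and if $n\geq2$ it is $\Hom(m^*\Omega_{M/U},\mc O_T)$.

\smallskip
\emph{Step 1: the morphism $M\to U$ is regularly smooth.} Build $\partial\Delta^n$ from the vertex $0$ by adding the other vertices, and then the remaining simplices in order of dimension. At each stage consider the maps to $U_\bullet$ whose vertices all have the same image in $F$. This writes $M\to U$ as a composite of base changes of $\xi$ and of the morphisms $U_j\to M_j$ with $1\leq j<n$. The first is versal and the others satisfy (c).

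\smallskip
\emph{Step 2: base change.} Let $h:T\to T'$ be a morphism of germs, and suppose that $m'\in M(T')$ and $m=m'h$ are both regular. We claim that $h^*D(m')\to D(m)$ is bijective.

This is clear if $n=1$, so let $n\geq2$. It holds for smooth $h$ by flat base change. In general, factor $h$ through the germ of $T\times_UT'$, which is smooth over both factors. This reduces us to the case where $h$ is the zero section of $T'=T\langle t_1,\dots,t_r\rangle$ and the $0$th vertex of $m'$ is constant in $t$. The restriction of $m'$ to each $T\langle t_1,\dots,t_j\rangle$ is regular, so we may take $r=1$.

Put $\Omega=m'^*\Omega_{M/U}$. Since $t$ is a nonzerodivisor, there is an exact sequence
$$0\to D(m')/tD(m')\to D(m)\xrightarrow{\ \delta\ }\Ext^1(\Omega,\mc O_{T'}).$$
Let $v\in D(m)$. For every $l\geq1$, the points $v$ and $m'\bmod t^l$ glue to a point of $M$ over the test algebra $k[t,\eps]/(t^l,t\eps,\eps^2)$. By Step 1, it extends over $k[t,\eps]/(t^l,\eps^2)$ with constant $0$th vertex. Thus $v$ lifts to $\Hom(\Omega,\mc O_{T'}/t^l)$, and so $\delta(v)$ is $t^{l-1}$ times an element killed by $t^l$. The $t$-power torsion of the finite module $\Ext^1(\Omega,\mc O_{T'})$ is killed by a fixed power of $t$. Taking $l$ large gives $\delta(v)=0$.

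\smallskip
\emph{Step 3: the choice of $U_n$.} Let $P\to M$ be a morphism from a scheme, with smooth vertices. The modules $D$ at the germs of $P$ are the stalks of a coherent sheaf $D_P$, and there is a differential $\Theta_{P/U}\to D_P$. Call $P$ \emph{submersive} if the differential is surjective. We show that every regular $m\in M(T)$ factors through a submersive $P$.

Generators $v_1,\dots,v_r$ of $D(m)$ define an extension $m+\sum t_iv_i$ over $k[t]/(t)^2$. When $n=1$ this does lie in $M$: its second vertex is the composite of $b$ with the automorphisms $1+t_i\tilde v_i$, where $\tilde v_i$ is a vector field on $T$ lifting $v_i$, and each of these preserves $\xi b$.

This point extends further to some $m'\in M(T\langle t\rangle)$ with constant $0$th vertex. For $n=1$ this is versality of $\xi$. For $n\geq2$, Step 1 gives a formal extension. Write its coordinates as the given first order part plus $\sum t_it_jz_{ij}$, and apply Artin approximation to the unknowns $z_{ij}$.

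The point $m'$ is regular, and we spread it out to $P\to M$ with smooth vertices. By Step 2 and Nakayama's lemma, the images of the $\partial/\partial t_i$ generate $D(m')$. So $P$ is submersive after shrinking. Let $U_n$ be the disjoint union of these schemes $P$, over a set of representatives for the regular points $m$. Then (a) and (b) hold.

\smallskip
\emph{Step 4: a submersive $P\to M$ is regularly smooth.} Take $g\in P(T_A)$ with $g_0=g|_T$ regular, and an extension $m'\in M(T_{A'})$ of its image. Put $m=m'|_T$. As $P\to U$ is smooth, $g$ has an extension $g'$ with the same $0$th vertex as $m'$. The image of $g'$ differs from $m'$ by $\mu w$ with $w\in D(m)$. For $n\geq2$ this holds because $M$ is a scheme, and for $n=1$ it is Lemma \ref{lem:euler}. By Step 2, $g_0^*\Theta_{P/U}\to D(m)$ is surjective, so we can correct $g'$ by a preimage of $w$. This proves (c).
\end{proof}

\begin{cor}\label{cor:stack}
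The colimit $\ms X$ of $U_\bullet$ is an Artin $\infty$-stack with atlas $U$, and $\pi_0\ms X=F$. For every germ $T$ and smooth $b:T\to U$, the components of $b$ in $\ms X(T)$ and in $\ms X(T[\eps])$ are contractible.
\end{cor}

\begin{proof}
We check the hypothesis of Proposition \ref{prop:kan} by induction on $n$. For $n=1$ it follows from (a), and from (b) applied to germs of the diagonal. Let $n\geq2$ and $H=U^{\Lambda^n_i}$. The horn is a cone, and is obtained from any one of its vertices by filling horns of dimension less than $n$. So all vertex maps $H\to U$ are smooth.

The morphism $M_n\to H$ is a base change of $U_{n-1}\to M_{n-1}$. Applying (b) twice, each germ of $H$ lifts to $U_n$, so $U_n\to H$ is surjective. By (c) it is regularly smooth. Applying this to the germs of $U_n$ and to $k[\eps]\to k$, we see that it is surjective on relative tangent bundles over $U$. Hence it is smooth.

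The map $\pi_0\ms X\to F$ is surjective. For injectivity, let $a,b\in U(T)$ satisfy $\xi a=\xi b$. Embed $T$ in a germ on which $a$ extends to a smooth morphism, and extend $b$ by versality. We may thus assume that $a$ is smooth. By Lemma \ref{lem:retract}, $(a,b)$ is a restriction of the regular point $(a\rho,b')$ of $M_1$, and so it lifts to $U_1$.

Finally, by (b) and (c), a map from $\partial\Delta^n$ to $U_\bullet(T)$ or to $U_\bullet(T[\eps])$ with all vertices equal to $b$ extends over $\Delta^n$. So all homotopy groups at $b$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
One direction is Proposition \ref{prop:necessary}. For the other, apply Corollary \ref{cor:stack} to a disjoint union of charts.
\end{proof}

\subsection{Effective stacks}

\begin{lem}\label{lem:contractible}
Let $\ms X$ be a stack with $\pi_0\ms X=F$. Suppose that for every smooth morphism $b:T\to U$ from a germ, the fiber of $\ms X(T)\to F(T)$ over $\xi b$ is contractible. Then $\Map_F(\ms Y,\ms X)$ is contractible whenever $\ms Y\to F$ is a colimit of versal morphisms from schemes.
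\end{lem}

\begin{proof}
We may assume that $\ms Y$ is a scheme versal over $F$. By Lemma \ref{lem:retract}, each of its germs is a retract over $F$ of a germ smooth over $U$. Thus $\Map_F(-,\ms X)$ is a hypercomplete sheaf on the small \'etale site of $\ms Y$ whose stalks are retracts of contractible spaces.
\end{proof}

The next result is a variant of Mathew's criterion for a functor to be left Kan extended from smooth algebras \cite[Appendix A]{EHKSY}.

\begin{prop}\label{prop:gluing}
Let $\ms Y$ be a $1$-stack with gluing, with $\pi_0\ms Y=F$. Then $\ms Y$ is the colimit of the category of affine schemes $V\to\ms Y$ which are versal over $F$.
\end{prop}

\begin{proof}
Fix a germ $T$ and $y\in\ms Y(T)$. The fiber over $y$ of the stalk of the colimit is the nerve of the category of factorizations $T\to V\to\ms Y$ of $y$. We must show that it is contractible.

Let $\mc D$ be the category of factorizations $T\to W\to\ms Y$ through germs, and $\mc D^v$ the full subcategory where $W\to F$ is versal. A versal germ is a cofiltered limit of the schemes $V$, so its own category of factorizations is cofiltered. By Quillen's Theorem A, passing from $V$ to its germ is a homotopy equivalence onto $\mc D^v$.

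The category $\mc D$ has an initial object, and by gluing it has pushouts of pairs of closed immersions. Every object maps to an object of $\mc D^v$, namely a germ of $U$. In particular $\mc D^v$ is not empty. By simplicial approximation, it remains to show that every diagram $(W_q)$ in $\mc D^v$ indexed by a finite poset $Q$ is null-homotopic.

We construct a diagram $(W'_q)$ mapping to it by induction on $q$. Let $L_q$ be the colimit in $\mc D$ of the $W'_p$ with $p<q$. Factor $L_q\to W_q$ as a closed immersion $L_q\to W'_q$ followed by a smooth morphism. The required colimits exist by the same induction: adding a maximal element $q$ to a downward closed subset of $Q$ changes its colimit by a pushout along $L_q\to W'_q$, and all the transition maps are closed immersions. Each $W'_q$ is versal. The colimit of the whole diagram $(W'_q)$ maps to some $W$ in $\mc D^v$, and the natural transformations $W_q\leftarrow W'_q\to W$ give the null-homotopy.
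\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:effective}, apart from (3)]
Let $\ms E(F)$ be the stack of Corollary \ref{cor:stack}. By Lemma \ref{lem:contractible} it is effective. Property (2) follows from that lemma together with Lemma \ref{lem:colimit} and Proposition \ref{prop:gluing}. Any other effective stack with sheaf $F$ also satisfies Lemma \ref{lem:contractible}, with its own atlas as the chart. Both are thus terminal among Artin $\infty$-stacks with sheaf $F$, which gives uniqueness.

One direction of (1) is Proposition \ref{prop:necessary}. Conversely, let $V\to F$ be versal. Spreading out Lemma \ref{lem:retract} gives a smooth cover $W\to V$ and a smooth morphism $W\to U$ over $F$. The two resulting morphisms $W\to\ms E(F)$ are equivalent by Lemma \ref{lem:contractible}. So $V\to\ms E(F)$ is smooth by Corollary \ref{cor:smooth}.
\end{proof}

\subsection{Algebraic stacks}\label{sec:ordinary}

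For $P\to M_1$ write $\alpha,\beta:P\to U$ for the two vertices. As before, $P$ lies over $U$ by $\alpha$.

\begin{lem}\label{lem:minimal}
If $K$ is locally free, then $U_1$ can be chosen so that $\Theta_{U_1/U}\to\beta^*K$ is an isomorphism.
\end{lem}

\begin{proof}
Let $P\to M_1$ be submersive and let $p\in P(k)$. The kernel $N$ of $\Theta_{P/U}\to\beta^*K$ is a subbundle, tangent to the fibers of both $\alpha$ and $\beta$. Choose functions $f=(f_1,\dots,f_s)$ vanishing at $p$ whose differentials give a basis of the dual of $N\otimes k(p)$. Near $p$, their zero scheme $P'$ has smooth vertices, and its differential is an isomorphism.

By Step 4 above, $P'\to M_1$ is regularly smooth. The germ of $P$ at $p$ is $T\langle f\rangle$, where $T$ is the germ of $P'$. Its map to $U\times U$ therefore lifts to $P'$ compatibly modulo all powers of $(f)$. By Artin approximation it lifts to $P'$. So we may use $P'$ in place of $P$ in Step 3.
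\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:effective}(3)]
Put $\ms G=U\times_{\ms E(F)}U$. Suppose that $K$ is locally free, and let $P=U_1$ be as in Lemma \ref{lem:minimal}. It is an atlas of $\ms G$ by Proposition \ref{prop:kan}. We will show that $\ms Z=P\times_{\ms G}P$ is an \'etale equivalence relation on $P$. Then $\ms G$ is an algebraic space, and $\ms E(F)$ is the quotient of the smooth groupoid $\ms G\rightrightarrows U$.

Let $g:T\to P$ be a smooth morphism from a germ. By effectivity, the fiber of $\ms Z(T)$ over $g$ is the set of $g':T\to P$ with $\alpha g'=\alpha g$ and $\beta g'=\beta g$. Write $T=T_0\langle t\rangle$ with $T_0$ a germ of $P$. Each $\partial g'/\partial t_i$ lies in the kernel of
$$g'^*\Theta_{P/U}\cong(\beta g)^*K\subset(\beta g)^*\Theta_U,$$
and so is zero. Thus $g'$ is independent of $t$.

Let $Z$ be the \'etale algebraic space over $P$ defined by the restriction of $\ms Z$ to the small \'etale site of $P$. We have shown that $Z\to\ms Z$ is an equivalence on sections over germs smooth over $P$, and hence over all smooth $P$-schemes. Both $Z$ and $\ms Z$ are colimits of smooth $P$-schemes by Lemma \ref{lem:colimit}. So $Z=\ms Z$ by Yoneda's lemma.

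The stabilizer of the groupoid $Z\rightrightarrows P$ is unramified over $P$, so it suffices to see that its $k$-points are trivial. Such a point is an endomorphism $\sigma$ of the germ of $P$ at some $p$, with $\alpha\sigma=\alpha$ and $\beta\sigma=\beta$. It acts trivially on $\Theta_{P/U}\otimes k(p)=K\otimes k(\beta(p))$ and on the tangent space of $U$. Hence it acts unipotently on each $\mc O_{P,p}/\fm_p^l$. Its logarithm is then a derivation of $\widehat{\mc O}_{P,p}$ which kills $\alpha^*\mc O_U$ and $\beta^*\mc O_U$. Since $\Theta_{P/U}\to\beta^*\Theta_U$ is injective, $\log\sigma=0$ and $\sigma=1$.

Conversely, suppose $\ms E(F)$ is an algebraic stack, and let $e:U\to\ms G$ be the unit. The vector bundle $e^*\Theta_{\ms G/U}$ surjects onto $K$, by the proof of Proposition \ref{prop:necessary}. On a germ $T$ of $U$ the kernel consists of automorphisms of the constant family over $T[\eps]$, and these are trivial by Corollary \ref{cor:stack}. So $K\cong e^*\Theta_{\ms G/U}$.
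\end{proof}

\section{Moduli of singularities}\label{sec:sing}

\subsection{Summary of results}

By a \emph{family} we mean a morphism $\pi:X\to V$ as in Theorem \ref{thm:sing}(2). We write $\Sigma\subset X$ for its non-smooth locus. An isomorphism between two families over $V$ is a common \'etale neighborhood of their non-smooth loci, taken up to refinement. Let $\ms Y_d$ be the $1$-stack associated with the resulting fibered category, and put $\Sing_d=\pi_0\ms Y_d$.

Over a germ $T$, the locus $\Sigma$ is a disjoint union of germs. The usual spreading out arguments thus identify $\ms Y_d(T)$ with the groupoid of finite collections of flat morphisms of germs $Y_j\to T$ whose closed fibers are singularities. These are the families of multigerms in Theorem \ref{thm:sing}(1).

The stack $\ms Y_d$ is not algebraic, because its spaces of infinitesimal automorphisms are infinite-dimensional. It does have gluing: the total spaces glue to germs, and flat modules over a fiber product of rings along surjections are equivalent to compatible pairs of flat modules \cite[Th\'eor\`eme 2.2]{Fe}. We will show that
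$$\ms S_d=\ms E(\Sing_d)$$
exists and satisfies Theorem \ref{thm:sing}.

\subsection{Versal families}

We use two known results.

The first is that every singularity is the only singular point of a fiber of an affine family $X\to U$ for which $U\to\ms Y_d$ is formally versal. Elkik algebraizes the formal versal deformation of an equidimensional isolated singularity \cite{El}; see also \cite[Theorem 5.4]{Il}. Formal versality at nearby points is Artin's openness theorem \cite[\S4]{Ar74}. It applies because the deformation and obstruction modules $T^1$ and $T^2$ are supported on $\Sigma$, and so are finite over the base. Taking products of bases, we obtain such a family through every multigerm.

The second is Popescu's nested approximation theorem \cite{Po}, as stated in \cite[Theorem 1.2]{CPR}. Consider polynomial equations over the ring $k\langle s,y\rangle$ of algebraic power series in two sets of variables. If there is a formal solution in which certain unknowns depend only on $s$, then there is an algebraic solution with the same property.

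\begin{prop}\label{prop:charts}
Let $\pi:X\to U$ be a family with $U\to\ms Y_d$ formally versal. Then $U\to\ms Y_d$ is versal, and $U\to\Sing_d$ is a chart with
$$K=\ker(\Theta_U\to\pi_*\mc T^1_{X/U}).$$
\end{prop}

\begin{proof}
A lifting problem consists of germs $T_0\subset T$, flat germs $Y_j\to T$, a morphism $b_0:T_0\to U$, and morphisms $\phi_{0,j}:Y_j\times_TT_0\to X$ over $b_0$. The latter identify the $Y_j\times_TT_0$ with the germs of $X\times_UT_0$ at the singular points of its closed fiber. It suffices to extend these to $b:T\to U$ and to $\phi_j:Y_j\to X$ over $b$. Indeed, the resulting maps from $Y_j$ to germs of $X\times_UT$ are isomorphisms on closed fibers, and hence isomorphisms by flatness.

Let $T^{(l)}$ be the $l$th infinitesimal neighborhood of the closed point of $T$. A solution over $T^{(l)}$ glues with the given data over $T_0\cap T^{(l+1)}$, and the result extends to $T^{(l+1)}$ by formal versality. We obtain a solution in the completions.

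Now present $\mc O_T$ as a quotient of $k\langle s\rangle$, and each $\mc O_{Y_j}$ as a quotient of $k\langle s,y\rangle$. The conditions on $b$ and the $\phi_j$ say that certain polynomials in their coordinates lie in given ideals. They become equations after we add unknown coefficients for generators of these ideals. The coordinates of $b$ must depend only on $s$, so Popescu's theorem gives a solution. This proves versality.

A first order deformation which is isomorphic to the constant one is also isomorphic to it by a map which is the identity modulo $\eps$. So $K$ is the kernel of the usual Kodaira--Spencer map. Its target is coherent because $\mc T^1_{X/U}$ is supported on $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sing}(1) and (2)]
By Proposition \ref{prop:charts} and Theorem \ref{thm:effective}, the stack $\ms S_d$ exists and satisfies (1). Part (2) of that theorem gives a canonical morphism $\ms Y_d\to\ms S_d$, and hence the classifying morphisms. A formally versal family has a smooth classifying morphism by Theorem \ref{thm:effective}(1).

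Conversely, suppose $V\to\ms S_d$ is smooth, and let $T$ be a germ of $V$. Lemma \ref{lem:retract} gives $W\to T$, with a section, such that the family over $W$ is a smooth pullback of a formally versal one. Then $W\to\ms Y_d$ is formally versal, and so is its retract $T\to\ms Y_d$.
\end{proof}

\subsection{Complete intersections}

Since $\Sigma$ is finite over the base, complete intersections form an open subsheaf of $\Sing_d$. Its preimage $\ms S_d^{\rm ci}$ is effective, and so is the stack attached to this subsheaf. Let $\pi:X\to U$ be a formally versal family of complete intersections, with $X$ and $U$ affine.

\begin{prop}\label{prop:ci}
The stack $\ms S_d^{\rm ci}$ is a smooth algebraic stack of dimension $0$, in which the empty multigerm is a dense open copy of $\Spec k$. The stabilizer at $u\in U(k)$ has dimension $\dim T^1(X_u)$.
\end{prop}

\begin{proof}
The main point is that $K$ is locally free. This is due to Saito for hypersurfaces and to Looijenga in general (see \cite[Chapter 6]{Lo}), and we recall the argument.

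Complete intersections are unobstructed, so $U$ is smooth. They are smoothable, by generic smoothness applied to their equations, so $U^\circ=U\setminus\pi(\Sigma)$ is dense. Hence $\Sigma$ has codimension at least $d+1$ in the Cohen--Macaulay scheme $X$. Locally $\mc T^1=\mc T^1_{X/U}$ is the cokernel of a Jacobian matrix $\mc O_X^{d+c}\to\mc O_X^c$, whose maximal minors define $\Sigma$. In this situation the Buchsbaum--Rim complex is a free resolution of $\mc T^1$ of length $d+1$ \cite{BR}. So $\pi_*\mc T^1$ has depth at least $\dim U-1$ at closed points, and projective dimension at most $1$ over $U$. The formation of $\mc T^1$ commutes with base change, so the Kodaira--Spencer map is surjective by versality. Its kernel $K$ is therefore locally free, of rank $\dim U$.

By Theorem \ref{thm:effective}(3), $\ms S_d^{\rm ci}$ is a smooth algebraic stack of dimension $\dim U-\operatorname{rank}K=0$. The Lie algebra of the stabilizer at $u$ is the kernel of $K\otimes k(u)\to\Theta_U\otimes k(u)$. This is a map between spaces of the same dimension, with cokernel $T^1(X_u)$. Finally, the open substack of empty multigerms is effective and its sheaf is a point, so it is $\Spec k$. It is dense because $U^\circ$ is.
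\end{proof}

\begin{example}
Over a germ, the nodes $xy=f$ and $xy=g$ are isomorphic exactly when $f$ and $g$ generate the same ideal. As $[\A^1/\G_m]$ is effective, it is the open substack of $\ms S_1$ whose points are the empty multigerm and a single node.
\end{example}

\subsection{Finiteness properties}

It remains to bound the algebraic space $\ms G=U\times_{\ms S_d}U$. Embed $X$ in $\A^n_U$, and let $J\subset\mc O_X$ be the Jacobian ideal of $X/U$.

We use Tougeron's form of Newton's lemma \cite[Lemma 5.10]{Ar69}. Let $B$ be a henselian local ring, $\mathfrak a$ a proper ideal, and $f=(f_1,\dots,f_c)$ polynomials over $B$ in $n\geq c$ variables. Let $x^0\in B^n$, and let $\Delta$ be the ideal of $c\times c$ minors of the Jacobian matrix at $x^0$. If $f(x^0)\equiv0$ modulo $\mathfrak a\Delta^2$, then $f$ has a zero congruent to $x^0$ modulo $\mathfrak a\Delta$.

\begin{lem}\label{lem:determinacy}
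There is an integer $N\geq2$ such that, for all $u\in U(k)$, every automorphism of the multigerm of $X_u$ which is the identity modulo $J^N$ maps to the identity in $\ms S_d$.
\end{lem}

\begin{proof}
We first find $N$ such that $J^N\cap\fm_u\mc O_X\subset\fm_uJ^2$ for all $u$. Apply generic flatness to the associated graded algebras for $J$. This stratifies $U$ by finitely many locally closed subschemes $S$ over which all the $\mc O_{X_S}/J^l\mc O_{X_S}$ are flat. Let $I$ be the ideal of the closure of $S$. For $u\in S(k)$, flatness gives
$$J^N\cap\fm_u\mc O_X\subset\fm_uJ^N+(J^N\cap I\mc O_X).$$
By the Artin--Rees lemma, the last term lies in $IJ^2$ for large $N$.

Let $B$ be the henselization of $X$ at a singular point of $X_u$, with coordinates $x$ and local equations $f=(f_1,\dots,f_{n-d})$. The automorphism is the reduction of $x+\delta$ for some $\delta$ with entries in $J^NB$. Then $f(x+\delta)$ has entries in $J^NB\cap\fm_uB\subset\fm_uJ^2B$. The ideal of minors at $x+\delta$ is $JB$ by Nakayama's lemma. Newton's lemma, with $\mathfrak a=\fm_uB$, now extends the automorphism to the family over the germ of $U$ at $u$. The image of this extension in $\ms S_d$ is trivial by effectivity.
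\end{proof}

\begin{prop}\label{prop:finite}
The space $\ms G$ is quasi-compact and quasi-separated, and its stabilizer groups are linear.
\end{prop}

\begin{proof}
Every $k$-point of $\ms G$ comes from an isomorphism of multigerms. Indeed, the two pullbacks of $X$ to the germ of $\ms G$ at that point are isomorphic in $\ms Y_d$. By effectivity, any isomorphism between them maps to the tautological one in $\ms S_d$.

Let $\Sigma_u^l\subset X_u$ be the finite subscheme defined by $J^l$, and let $e$ bound the lengths of the $\Sigma_u^{N+2}$. Every morphism $\Sigma_u^{N+2}\to\A^n$ is given by polynomials of degree at most $e$. Consider the triples $(u,u',\psi)$, where $\psi:\A^n\to\A^n$ has degree at most $e$ and induces an isomorphism of pairs
$$(\Sigma_u^{N+2},\Sigma_u^1)\to(\Sigma_{u'}^{N+2},\Sigma_{u'}^1).$$
They form a constructible subset $C$ of a scheme of finite type.

At a geometric point of $C$, Newton's lemma with $\mathfrak a=J^N$ gives a morphism of multigerms congruent to $\psi$ modulo $J^{N+1}$. It is bijective on tangent spaces, and so is a closed immersion. By symmetry there is also a closed immersion in the other direction, so it is an isomorphism. Now spread out from geometric generic points and use Noetherian induction. We obtain a scheme $Z$ of finite type mapping onto $C$, with a morphism $Z\to U\times_{\ms Y_d}U$ which at each point agrees with $\psi$ modulo $J^N$.

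Every isomorphism between the multigerms of $X_u$ and $X_{u'}$ gives a point of $C$. By Lemma \ref{lem:determinacy}, $Z\to\ms G$ is therefore surjective on $k$-points. So $\ms G$ is quasi-compact.

Next let $P$ and $P'$ be affine schemes \'etale over $\ms G$, with $P$ connected. The scheme $R=P\times_{\ms G}P'$ is separated and \'etale over the smooth variety $P$. Its generic fiber is finite, because $\ms G\to U\times U$ is an isomorphism over $U^\circ\times U^\circ$. By Zariski's main theorem, the quasi-compact open subsets of $R$ embed compatibly as open subsets in the normalization of $P$ in this generic fiber. The normalization is Noetherian, so $R$ is quasi-compact. Thus $\ms G$ is quasi-separated.

Finally, let $G_u$ be the stabilizer at $u$, which we now know to be an algebraic group. Let $H$ be the linear algebraic group of automorphisms of $(\Sigma_u^{N+2},\Sigma_u^1)$. Newton's lemma and Lemma \ref{lem:determinacy} give a surjective homomorphism $H(k)\to G_u(k)$. Its graph is the image of the fiber of $Z$ over $(u,u)$. It is thus a constructible subgroup of $H\times G_u$, and so is closed. It maps bijectively to $H$, and hence isomorphically in characteristic $0$. So $G_u$ is a quotient of $H$, and is linear.
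\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sing}(3) and (4)]
Any two affine charts are contained in their disjoint union. So Proposition \ref{prop:finite} shows that $\ms S_d^{\rm ci}$ is quasi-separated with linear stabilizers. The rest is Proposition \ref{prop:ci}.
\end{proof}

\subsection{Counterexamples}

We close with some limits on these results.

(1) Coherence cannot be dropped from Theorem \ref{thm:criterion}. Let $F$ be the quotient of the sheaf $\A^1$ obtained by collapsing $\G_m$ to a point. Then $F(T)=\fm_T\sqcup\{\ast\}$ for a germ $T$, so $\A^1\to F$ is versal. The stalk of $K$ is zero at the origin and is all of $\Theta$ elsewhere, so $K$ is not coherent. If $F$ came from an Artin $\infty$-stack, every versal family would be a chart, by Theorem \ref{thm:effective}(1) and Proposition \ref{prop:necessary}.

(2) The whole of $\ms S_2$ is not an algebraic stack. By Pinkham \cite{Pi}, the versal base of the cone over the rational normal quartic has two smoothing components, of dimensions $3$ and $1$. The generic ranks of $K$ on them are $3$ and $1$, so $K$ is not locally free.

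(3) The diagonal of $\ms S_1^{\rm ci}$ is not separated, so this stack lies outside the class of quasi-algebraic stacks of \cite{LO}. Take two disjoint copies of $xy=t$ over $\A^1$, and the automorphism which exchanges them. Its image in $\ms S_1^{\rm ci}$ is trivial over $t\neq0$. At $t=0$ it is not trivial, because it exchanges the two summands of the tangent space $T^1$.

\begin{thebibliography}{99}

\bibitem{AS} I. Androulidakis and G. Skandalis, \emph{The holonomy groupoid of a singular foliation}, J. Reine Angew. Math. 626 (2009).

\bibitem{Ar69} M. Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES 36 (1969).

\bibitem{Ar74} M. Artin, \emph{Versal deformations and algebraic stacks}, Invent. Math. 27 (1974).

\bibitem{BR} D. Buchsbaum and D. Rim, \emph{A generalized Koszul complex. II}, Trans. Amer. Math. Soc. 111 (1964).

\bibitem{CPR} F.-J. Castro-Jim\'enez, D. Popescu and G. Rond, \emph{Linear nested Artin approximation theorem for algebraic power series}, arXiv:1511.09275.

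\bibitem{De} C. Debord, \emph{Holonomy groupoids of singular foliations}, J. Differential Geom. 58 (2001).

\bibitem{El} R. Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. 6 (1973).

\bibitem{EHKSY} E. Elmanto, M. Hoyois, A. Khan, V. Sosnilo and M. Yakerson, \emph{Modules over algebraic cobordism}, Forum Math. Pi 8 (2020).

\bibitem{Fe} D. Ferrand, \emph{Conducteur, descente et pincement}, Bull. Soc. Math. France 131 (2003).

\bibitem{GHP} G.-M. Greuel, C. Hertling and G. Pfister, \emph{Moduli spaces of semiquasihomogeneous singularities with fixed principal part}, arXiv:alg-geom/9503013.

\bibitem{He} C. Hertling, \emph{Frobenius manifolds and moduli spaces for singularities}, Cambridge University Press, 2002.

\bibitem{Il} R. Ile, \emph{Versal deformations of pairs and Cohen--Macaulay approximation}, arXiv:1907.08970.

\bibitem{LP} O. A. Laudal and G. Pfister, \emph{Local moduli and singularities}, Lecture Notes in Math. 1310, Springer, 1988.

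\bibitem{LL} C. Laurent-Gengoux and R. Louis, \emph{The holonomy Lie $\infty$-groupoid of a singular foliation I}, arXiv:2503.23871.

\bibitem{LO} M. Lieblich and B. Osserman, \emph{Functorial reconstruction theorems for stacks}, arXiv:0807.4562.

\bibitem{Lo} E. Looijenga, \emph{Isolated singular points on complete intersections}, Cambridge University Press, 1984.

\bibitem{Lu} J. Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem{Ol} M. Olsson, \emph{Logarithmic geometry and algebraic stacks}, Ann. Sci. \'Ecole Norm. Sup. 36 (2003).

\bibitem{Pi} H. Pinkham, \emph{Deformations of algebraic varieties with $\G_m$ action}, Ast\'erisque 20 (1974).

\bibitem{Po} D. Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. 104 (1986).

\bibitem{Pr} J. Pridham, \emph{Presenting higher stacks as simplicial schemes}, Adv. Math. 238 (2013).

\bibitem{RS} C. Rourke and B. Sanderson, \emph{$\Delta$-sets. I. Homotopy theory}, Quart. J. Math. 22 (1971).

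\bibitem{Si} C. Simpson, \emph{Algebraic (geometric) $n$-stacks}, arXiv:alg-geom/9609014.

\end{thebibliography}

\end{document}
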